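\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}

\title{\bf A short proof of existence and uniqueness for Fokker--Planck equations on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bogachev, Da Prato and R\"ockner on existence of solutions to Fokker--Planck equations on Hilbert spaces with invertible diffusion operator. Their Lyapunov condition bounds the entropy of the Girsanov densities of the approximating equations. These densities therefore converge in $L^1$, and the solution can be written down explicitly. No compactness argument and no continuity of the drift are needed. The Chapman--Kolmogorov equations follow without using uniqueness. We also give a direct proof of uniqueness for quasi-dissipative drifts.
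\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 60H15, 35Q84, 60J35, 60J60

\section{Introduction}

Fokker--Planck equations with irregular drifts in infinite dimensions have been studied in a series of papers (see e.g. \cite{BDR09}, \cite{BDR10}, \cite{BDR11}, \cite{BDRS15}, \cite{DFR13}). The main result of Bogachev, Da Prato and R\"ockner \cite{BDR10} is an existence theorem for the case of an invertible diffusion operator. Its proof uses Prohorov's theorem in two topologies, an equicontinuity estimate, a diagonal procedure, and a double approximation to identify the limit. R\"ockner, Zhu and Zhu \cite{RZZ14} gave two further proofs, in a wider setting which we do not treat. One follows the same scheme. The other uses tightness on path space, Skorokhod's theorem and martingale representation. All three proofs require the components of the approximating drifts to be continuous. The purpose of this note is to prove the theorem of \cite{BDR10} by a change of measure alone. The continuity assumption then disappears, as was conjectured in \cite[Section 2]{BDR10}.\medskip

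We first fix the framework. Throughout, $H$ is a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and $\mathcal P(H)$ is the set of Borel probability measures on $H$. Fix $0\le s<T$. The underlying stochastic equation is
\begin{equation}\label{sde}
dX(t)=\bigl(AX(t)+F(t,X(t))\bigr)dt+\sqrt C\,dW(t),\qquad t\in[s,T],
\end{equation}
where $W$ is a cylindrical Wiener process, $A$ is self-adjoint, $C$ is bounded, and $F\colon D(F)\to H$ is a Borel map on a Borel set $D(F)\subset[0,T]\times H$. We put $|F|:=\infty$ outside $D(F)$. The associated Kolmogorov operator is
$$
L_0u=D_tu+\tfrac12{\rm Tr}\,[CD_x^2u]+\langle x,AD_xu\rangle+\langle F,D_xu\rangle .
$$
Its domain $D(L_0)$ is spanned by the real and imaginary parts of the functions
\begin{equation}\label{test}
\phi(t)e^{i\langle x,h(t)\rangle},\qquad \phi\in C^1([0,T]),\quad\phi(T)=0,\quad h\in C^1([0,T];D(A)).
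\end{equation}
Let $\mu_t$, $t\in[s,T]$, be a probability kernel on $H$. The measure $\mu_t(dx)dt$ solves the Fokker--Planck equation with initial condition $\zeta\in\mathcal P(H)$ if $|F|$ and the functions $\langle x,Ah(t)\rangle$, with $h$ as above, are integrable and, for each $u\in D(L_0)$ and a.e. $t\in[s,T]$,
\begin{equation}\label{fpe}
\int_Hu(t,x)\mu_t(dx)=\int_Hu(s,x)\zeta(dx)+\int_s^t\!\int_HL_0u(r,x)\mu_r(dx)dr .
\end{equation}

Existence is proved in Section 2. We realize all approximating equations on one probability space, by densities $\rho_\alpha$ with respect to a single Ornstein--Uhlenbeck process. The Lyapunov bound assumed in \cite{BDR10} is used twice. It shows that the Girsanov exponential $\rho$ of the singular drift $F$ is well defined and is the limit of $\rho_\alpha$ in probability. It also bounds $\E[\rho_\alpha\log\rho_\alpha]$. Hence $\E\rho=1$, and Girsanov's theorem applies to \eqref{sde} itself.

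The tools are classical. For the identity between the entropy of a density and the energy of its drift, a standard route to uniform integrability, see F\"ollmer \cite{Fo86} and L\'eonard \cite{Le12}. Girsanov's theorem has been applied to semilinear equations with unbounded drifts, under other hypotheses, by Ferrario \cite{Fe08} and Wang \cite{Wa17}. Closest in spirit is the work of Gordina, R\"ockner and Teplyaev \cite{GRT20}, who estimate Girsanov densities for limits of Yosida approximations of maximal dissipative drifts that are bounded on balls. Our contribution is the observation that the hypotheses of \cite{BDR10} are already enough for the change of measure.\medskip

Section 3 treats the two remaining theorems of \cite{BDR10}, on uniqueness and on the Chapman--Kolmogorov equations, and is not needed for existence. In \cite{BDR10} uniqueness is quoted from \cite{BDR09}. We prove it directly, by the approximative Holmgren method of \cite{BDRS15} and Minty's parametrization of monotone graphs \cite{Mi62}. Section 4 contains an application to reaction-diffusion equations. No result of \cite{BDR09}, \cite{BDR10} or \cite{RZZ14} is used in the proofs.

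\section{Existence of solutions of the Fokker--Planck equation}

We work under three hypotheses. They are compared with those of \cite{BDR10} in Remark \ref{rem}.

\begin{Hypothesis}\label{h1}
\begin{enumerate}
\item[]
\item[(i)] $A$ is self-adjoint and $\langle Ax,x\rangle\le\omega|x|^2$ on $D(A)$ for some $\omega<0$.
\item[(ii)] $C$ is bounded, symmetric and nonnegative, and has a bounded inverse.
\item[(iii)] ${\rm Tr}\,(-A)^{2\delta-1}<\infty$ for some $\delta\in(0,1/2)$.
\end{enumerate}
\end{Hypothesis}
Thus $H$ has an orthonormal basis $(e_k)$ with $Ae_k=-\lambda_ke_k$, $\lambda_k>0$ and $\sum_k\lambda_k^{2\delta-1}<\infty$. In particular $\sum_k\lambda_k^{-1}<\infty$.

\begin{Hypothesis}\label{h2}
There are bounded Borel maps $F_\alpha\colon[0,T]\times H\to H$, $\alpha\in(0,1]$, such that on $D(F)$ one has $|F_\alpha|\le|F|$ and $\langle h,F_\alpha\rangle\to\langle h,F\rangle$ as $\alpha\to0$, for every $h\in D(A)$.
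\end{Hypothesis}
Since $D(A)$ is dense, $F_\alpha\to F$ weakly at each point of $D(F)$. The convergence even holds in norm, because
\begin{equation}\label{strong}
|F-F_\alpha|^2\le2|F|^2-2\langle F,F_\alpha\rangle\to0\qquad\mbox{on }D(F).
\end{equation}

Take a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[s,T]},\P)$ with a cylindrical Wiener process $W$ and an $\mathcal F_s$-measurable random variable $\eta$ of law $\zeta$. The Ornstein--Uhlenbeck process
$$
Z(t):=e^{(t-s)A}\eta+\int_s^te^{(t-r)A}\sqrt C\,dW(r)
$$
has a continuous version in $H$, since $\int_0^Tr^{-2\delta}\,{\rm Tr}\,e^{2rA}\,dr<\infty$ by (iii) (see \cite[Section 5.3]{DZ92}). For a predictable $H$-valued process $b$ with $\int_s^T|b|^2dt<\infty$ a.s., put
$$
R(b):=\exp\Bigl(\int_s^T\langle b,dW\rangle-\frac12\int_s^T|b|^2dt\Bigr),\qquad W^b(t):=W(t)-\int_s^tb\,dr .
$$
We use Girsanov's theorem in the following form \cite[Theorem 10.14]{DZ92}: {\it if $\E R(b)=1$, which is the case for bounded $b$, then $W^b$ is a cylindrical Wiener process under $R(b)\P$.} Under this measure $\eta$ still has law $\zeta$, and
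\begin{equation}\label{mild}
Z(t)=e^{(t-s)A}\eta+\int_s^te^{(t-r)A}\sqrt C\,b(r)dr+\int_s^te^{(t-r)A}\sqrt C\,dW^b(r).
\end{equation}
Now set
$$
b_\alpha(t):=C^{-1/2}F_\alpha(t,Z(t)),\qquad\rho_\alpha:=R(b_\alpha).
$$
Under $\rho_\alpha\P$ the process $Z$ is the martingale solution of \eqref{sde} with $F_\alpha$ in place of $F$. Its transition operators are $P^\alpha_{s,t}\varphi(x):=\E[\rho_\alpha\varphi(Z(t))]$, computed with $\eta=x$. For general $\zeta$ let $\mu^\alpha_t$ be the law of $Z(t)$ under $\rho_\alpha\P$. Conditioning on $\eta$ gives $\int\varphi\,d\mu_t^\alpha=\int P^\alpha_{s,t}\varphi\,d\zeta$ for all Borel $\varphi\ge0$.

\begin{Hypothesis}\label{h3}
There are $K>0$ and a Borel function $V\colon[s,T]\times H\to[1,\infty]$ with $|F|\le V$ such that
\begin{equation}\label{lyap}
P^\alpha_{s,t}V^2(t,\cdot)(x)\le KV^2(t,x)
\end{equation}
for all $\alpha\in(0,1]$ and all $(t,x)\in D(F)$ with $t\ge s$.
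\end{Hypothesis}
Outside $D(F)$ we have $V=\infty$, so \eqref{lyap} holds there too.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{h1}--\ref{h3}, and let $\zeta\in\mathcal P(H)$ satisfy
$$
J:=\int_s^T\!\int_H\bigl(V^2(t,x)+|x|^2\bigr)\zeta(dx)dt<\infty .
$$
Then \eqref{sde} has a martingale solution with initial law $\zeta$ whose marginals $\mu_t$ have the following properties.
\begin{enumerate}
\item[(i)] For every $u\in D(L_0)$ the function $t\mapsto\int_Hu(t,x)\mu_t(dx)$ is continuous, and \eqref{fpe} holds for all $t\in[s,T]$.
\item[(ii)] For some constant $c$ independent of $\zeta$,
$$
\sup_{t\in[s,T]}\int_H|x|^2\mu_t(dx)+\int_s^T\!\int_H\bigl(V^2(t,x)+|(-A)^\delta x|^2+|x|^2\bigr)\mu_t(dx)dt\le cJ .
$$
In particular, $\mu_t\{x:(t,x)\in D(F)\}=1$ for a.e. $t$.
\item[(iii)] As $\alpha\to0$, $\mu^\alpha_t\to\mu_t$ in total variation, uniformly in $t\in[s,T]$.
\end{enumerate}
\end{Theorem}

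\begin{Remark}\label{rem}\em
(i) Assertions (i) and (ii) are the conclusion of \cite[Theorem 2.6]{BDR10} (called Theorem 2.5 in the introduction of the preprint). That theorem assumes in addition that $\langle h,F_\alpha\rangle$ is continuous, that $V$ is lower semicontinuous, and that $|\langle h,F-F_\alpha\rangle|\le\alpha c(h)|F|$. None of these conditions is needed here.\medskip

\noindent(ii) In \cite{BDR10} the trace condition is printed as ${\rm Tr}\,(-A)^{-2\delta}<\infty$. This is a misprint for Hypothesis \ref{h1}(iii), as pointed out in \cite[Section 2]{RZZ14}. The two conditions describe the same operators (exchange $\delta$ and $\frac12-\delta$), so only the exponent in assertion (ii) is affected. The correction is necessary. For $F=0$, $C=I$, $\zeta=\delta_0$ and $t>s$ one has
$$
\int_H|(-A)^\delta x|^2\mu_t(dx)=\frac12\sum_k\lambda_k^{2\delta-1}\bigl(1-e^{-2\lambda_k(t-s)}\bigr),
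$$
which is finite only under Hypothesis \ref{h1}(iii).\medskip

\noindent(iii) In \cite{BDR10} the sign of $\omega$ is not prescribed, although the fractional powers presuppose $-A>0$. If $\omega\ge0$ and the powers are read as powers of $\omega_1-A$ with $\omega_1>\omega$, our proofs remain valid with $\lambda_k$ the eigenvalues of $\omega_1-A$. The right-hand sides of \eqref{mode} and \eqref{grad} below are then multiplied by $e^{2\omega_1T}$.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{main}}. By \eqref{lyap},
\begin{equation}\label{key}
\E\bigl[\rho_\alpha V^2(t,Z(t))\bigr]\le K\int_HV^2(t,x)\zeta(dx),\qquad t\in[s,T].
\end{equation}
Hence the random variable $S:=\int_s^TV^2(t,Z(t))dt$ satisfies $\E[\rho_\alpha S]\le KJ$ for all $\alpha$. Put $b(t):=C^{-1/2}F(t,Z(t))$ if $(t,Z(t))\in D(F)$, and $b(t):=0$ otherwise. We proceed in three claims.\medskip

\noindent{\bf Claim 1}. {\it $\rho:=R(b)$ is well defined, and $\rho_\alpha\to\rho$ in probability.}\medskip

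Since $\rho_1>0$ and $\E[\rho_1S]<\infty$, we have $S<\infty$ $\P$-a.s. So almost surely $\int_s^T|b|^2dt<\infty$ and $(t,Z(t))\in D(F)$ for a.e. $t$. By \eqref{strong} and dominated convergence, with majorant $4\|C^{-1}\|V^2(t,Z(t))$,
$$
\int_s^T|b_\alpha-b|^2dt\to0\qquad\P\mbox{-a.s.}
$$
Therefore $\int_s^T\langle b_\alpha,dW\rangle\to\int_s^T\langle b,dW\rangle$ in probability, and the claim follows.\medskip

\noindent{\bf Claim 2}. {\it $\rho_\alpha\to\rho$ in $L^1(\P)$. In particular, $\E\rho=1$.}\medskip

We have $\log\rho_\alpha=\int_s^T\langle b_\alpha,dW^{b_\alpha}\rangle+\frac12\int_s^T|b_\alpha|^2dt$. The first term has mean zero under $\rho_\alpha\P$, because $b_\alpha$ is bounded. Hence
$$
\E[\rho_\alpha\log\rho_\alpha]=\frac12\,\E\Bigl[\rho_\alpha\int_s^T|b_\alpha|^2dt\Bigr]\le\frac12\|C^{-1}\|\,\E[\rho_\alpha S]\le\frac12\|C^{-1}\|KJ .
$$
So the family $(\rho_\alpha)$ is uniformly integrable, and by Claim 1 it converges to $\rho$ in $L^1(\P)$.\medskip

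\noindent{\bf Claim 3}. {\it The laws $\mu_t$ of $Z(t)$ under $\Q:=\rho\P$ satisfy (i)--(iii).}\medskip

By Claim 2 Girsanov's theorem applies to $b$. Since $\sqrt C\,b(t)=F(t,Z(t))$ a.e., \eqref{mild} says that $Z$ solves \eqref{sde} under $\Q$. Assertion (iii) holds because $\|\mu^\alpha_t-\mu_t\|_{TV}\le\E|\rho_\alpha-\rho|$.

To prove (ii), apply Fatou's lemma to \eqref{key}. This gives
\begin{equation}\label{fatou}
\int_HV^2(t,x)\mu_t(dx)\le K\int_HV^2(t,x)\zeta(dx),\qquad t\in[s,T],
\end{equation}
and so $\E_\Q S\le KJ$. Take the $k$th coordinate of \eqref{mild} and estimate the two integrals by the Cauchy--Schwarz inequality and the It\^o isometry:
\begin{equation}\label{mode}
\E_\Q\langle Z(t),e_k\rangle^2\le3e^{-2\lambda_k(t-s)}\,\E\langle\eta,e_k\rangle^2+\frac{3}{2\lambda_k}\bigl(KJ+\|C\|\bigr).
\end{equation}
Note that $1+\E|\eta|^2\le J/(T-s)$, since $V\ge1$. Summing \eqref{mode} over $k$ gives $\sup_t\E_\Q|Z(t)|^2\le c'J$, with $c'$ independent of $\zeta$. Integrating \eqref{mode} over $t$ instead gives $\int_s^T\E_\Q\langle Z(t),e_k\rangle^2dt\le c'J/\lambda_k$, after enlarging $c'$. Hence
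$$
\int_s^T\E_\Q|(-A)^\delta Z(t)|^2dt\le c'J\sum_k\lambda_k^{2\delta-1},
$$
and (ii) is proved.

Finally, for $h\in C^1([0,T];D(A))$ the weak form of \eqref{mild} reads
$$
d\langle Z,h\rangle=\bigl(\langle Z,h'+Ah\rangle+\langle F(t,Z),h\rangle\bigr)dt+\langle\sqrt Ch,dW^b\rangle .
$$
For $u$ of the form \eqref{test}, the one-dimensional It\^o formula therefore gives
$$
u(t,Z(t))=u(s,\eta)+\int_s^tL_0u(r,Z(r))dr+\int_s^t\langle\sqrt CD_xu(r,Z(r)),dW^b(r)\rangle .
$$
Here $D_xu$ is bounded, and $|L_0u|\le{\rm const}\,(1+|x|+|F|)$ is integrable by (ii). Taking $\Q$-expectations yields \eqref{fpe} for every $t$. The right-hand side of \eqref{fpe} is continuous in $t$, so (i) follows. $\Box$

\section{Uniqueness and Chapman--Kolmogorov equations}

For uniqueness we assume a one-sided Lipschitz condition.

\begin{Hypothesis}\label{h4}
There is $\kappa\ge0$ such that
$$
\langle F(t,x)-F(t,y),x-y\rangle\le\kappa|x-y|^2\qquad\mbox{whenever }(t,x),(t,y)\in D(F).
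$$
\end{Hypothesis}

\begin{Theorem}\label{uniq}
Assume Hypotheses \ref{h1} and \ref{h4}. For each $\zeta\in\mathcal P(H)$ there is at most one solution $\nu_t(dx)dt$ of \eqref{fpe} with
\begin{equation}\label{class}
\int_s^T\!\int_H\bigl(|x|+|F(t,x)|\bigr)\nu_t(dx)dt<\infty .
\end{equation}
If the assumptions of Theorem \ref{main} also hold, this solution is $\mu_t(dx)dt$.
\end{Theorem}

\begin{Remark}\em
Together with Theorem \ref{main} this contains \cite[Theorem 3.6]{BDR10}. There $F(t,\cdot)$ is the minimal section of an $m$-quasi-dissipative map, which implies Hypothesis \ref{h4}. Uniqueness is asserted in the smaller class where $|x|^2+|F|+|x|^2|F|$ is integrable. The additional assumption $|x|^2\le V$ made there puts $\mu_t(dx)dt$ into this class, by Theorem \ref{main}(ii). The convergence assertions of that theorem follow from Theorem \ref{main}(iii) and the continuity of $Z$. For uniqueness without dissipativity, among solutions for which $|F|^2$ is integrable, see \cite{BDR11} and \cite{BDRS15}.
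\end{Remark}

Call a map $g$ dissipative if $\langle g(x)-g(y),x-y\rangle\le0$ on its domain. Hypothesis \ref{h4} says that $B(t,x):=F(t,x)-\kappa x$ is dissipative in $x$. Let $\pi_n$ be the orthogonal projection onto $H_n:={\rm span}\{e_1,\dots,e_n\}$. Let $\mathcal G$ be the set of maps $g\circ\pi_n$, $n\in\N$, where $g\colon H_n\to H_n$ is smooth and dissipative and has bounded derivatives of every order $\ge1$. The elements of $\mathcal G$ are dissipative on $H$.

\begin{Lemma}\label{approx}
Assume Hypothesis \ref{h4}, and let $m=m_t(dx)dt$ be a finite measure on $[s,T]\times H$ with $|x|+|F|\in L^1(m)$. Then $B$ is a limit in $L^1(m;H)$ of finite sums $\sum_j\chi_j(t)g_j(x)$ with $g_j\in\mathcal G$ and smooth $\chi_j\ge0$.
\end{Lemma}
{\bf Proof}. {\it Step 1.} Fix $t$ such that $1+|x|+|F(t,\cdot)|\in L^1(m_t)$, and write $B=B(t,\cdot)$. We show that $B$ lies in the closure of $\mathcal G$ in $L^1(m_t;H)$. The symbol $\Delta$ denotes the difference of the values at two points.

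Let $\varepsilon,\lambda>0$. Dissipativity gives $|\Delta x+\lambda\Delta B|\le|\Delta x-\lambda\Delta B|$. Hence $x-\lambda B(x)\mapsto x+\lambda B(x)$ is a well defined $1$-Lipschitz map on a subset of $H$. By the Kirszbraun--Valentine theorem \cite{Va45} it has a $1$-Lipschitz extension $N\colon H\to H$. Then $\Gamma(z):=(N(z)-z)/(2\lambda)$ satisfies
$$
\Gamma(x-\lambda B(x))=B(x),\qquad\langle\Delta\Gamma,\Delta z\rangle\le-\lambda|\Delta\Gamma|^2 .
$$
In particular, $\Gamma$ is $\lambda^{-1}$-Lipschitz. Choose a Lipschitz map $\Psi\colon H\to H$, independent of $\lambda$, with $\int|B-\Psi|dm_t<\varepsilon$, and let $\ell$ be its Lipschitz constant. For $\Phi(x):=\Gamma(x-\lambda\Psi(x))$ we get $|\Phi-B|\le|\Psi-B|$ on the domain of $B$, and
$$
\langle\Delta\Phi,\Delta x\rangle\le-\lambda|\Delta\Phi|^2+\lambda\langle\Delta\Phi,\Delta\Psi\rangle\le\tfrac14\lambda\ell^2|\Delta x|^2 .
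$$
So $g(x):=\Phi(x)-\frac14\lambda\ell^2x$ is Lipschitz and dissipative, and $\int|B-g|dm_t<2\varepsilon$ for small $\lambda$. By dominated convergence $\pi_n\circ g\circ\pi_n\to g$ in $L^1(m_t;H)$. Mollification in $H_n$ approximates $\pi_n\circ g\circ\pi_n$ uniformly by elements of $\mathcal G$.\medskip

\noindent{\it Step 2.} For $n,l\in\N$, consider the maps $g\colon H_n\to H_n$ in the definition of $\mathcal G$ that satisfy $|g(y)|\le l(1+|y|)$. They form a separable set for locally uniform convergence. The union of countable dense subsets of these sets gives a sequence $(g_j)$ in $\mathcal G$. By dominated convergence it is dense in $\mathcal G$ in the norm of $L^1(m_t;H)$, for every $t$ as in Step 1.

Let $E_j$ be the measurable set of those $t$ for which $j$ is the first index with $\int|B(t,\cdot)-g_j|dm_t<\varepsilon$. By Step 1 these sets partition $[s,T]$ up to a null set. Hence
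$$
\int\Bigl|B-\sum_{j\le M}1_{E_j}g_j\Bigr|dm\le T\varepsilon+\sum_{j>M}\int_{E_j}\int_H|B|\,dm_t\,dt ,
$$
and the last sum tends to $0$ as $M\to\infty$. It remains to mollify the finitely many functions $1_{E_j}$. $\Box$\medskip

\noindent{\bf Proof of Theorem \ref{uniq}}. Let $\nu^1,\nu^2$ be two solutions satisfying \eqref{class}, and put $\sigma:=\nu^1-\nu^2$, $m:=\nu^1+\nu^2$. Letting $t\to T$ in \eqref{fpe} we obtain
\begin{equation}\label{dual}
\int L_0u\,d\sigma=0,\qquad u\in D(L_0).
\end{equation}
Fix $f\in C_c^\infty(\R\times H_k)$, regarded as a function of $(t,\pi_kx)$, and fix $\varepsilon>0$. Lemma \ref{approx} provides $G=\sum_j\chi_jg_j$ with $\int|B-G|dm<\varepsilon$. Take $n\ge k$ so large that $G(t,x)=\pi_nG(t,\pi_nx)$. Let $Y(t,r,y)$ be the solution in $H_n$ of
$$
dY=\bigl(AY+\kappa Y+G(t,Y)\bigr)dt+\pi_n\sqrt C\,dW,\qquad Y(r)=y,
$$
and set $v(r,y):=\int_r^T\E f(t,Y(t,r,y))dt$. The drift is smooth with bounded spatial derivatives, and the noise is additive. By the classical theory of the backward Kolmogorov equation \cite[Chapter 5]{Fr75}, $v$ is smooth, $v$ and its spatial derivatives are bounded, $v(T,\cdot)=0$, and
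$$
D_tv+\tfrac12{\rm Tr}\,[\pi_nC\pi_nD_y^2v]+\langle Ay+\kappa y+G,D_yv\rangle=-f .
$$
Since $A+G(t,\cdot)$ is dissipative, $y\mapsto Y(t,r,y)$ is $e^{\kappa T}$-Lipschitz. Thus $u(t,x):=v(t,\pi_nx)$ satisfies $L_0u=-f+\langle B-G,D_xu\rangle$ and
\begin{equation}\label{grad}
|D_xu|\le Te^{\kappa T}\|D_xf\|_\infty .
\end{equation}

Next we check that \eqref{dual} holds for this $u$. Take $\theta\in C_c^\infty(H_n)$ equal to $1$ near $0$, and put $u_j(t,x):=\theta(\pi_nx/j)u(t,x)$. By Fourier inversion $u_j(t,x)=\int_{H_n}\phi_h(t)e^{i\langle x,h\rangle}dh$, where $\phi_h(T)=0$ and $\|\phi_h\|_{C^1}$ decreases rapidly in $h$. So \eqref{dual} holds for $u_j$ by Fubini's theorem and \eqref{class}. Moreover, $L_0u_j\to L_0u$ pointwise on $D(F)$, with $|L_0u_j|\le{\rm const}\,(1+|x|+|F|)$ uniformly in $j$. Hence \eqref{dual} holds for $u$, and
$$
\Bigl|\int f\,d\sigma\Bigr|=\Bigl|\int\langle B-G,D_xu\rangle d\sigma\Bigr|\le\varepsilon\,Te^{\kappa T}\|D_xf\|_\infty .
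$$
Since $\varepsilon$, $k$ and $f$ were arbitrary, $\sigma=0$. The last assertion follows from Theorem \ref{main}(ii). $\Box$\medskip

We turn to the Chapman--Kolmogorov equations. Suppose that Hypotheses \ref{h1}--\ref{h3} hold for all $s\in[0,T)$ with the same $V$ and $F_\alpha$, and put
$$
H_0:=\Bigl\{x\in H:\ \int_0^TV^2(t,x)dt<\infty\Bigr\}.
$$
For $x\in H_0$ let $p_{s,t}(x,\cdot)$ be the measure $\mu_t$ of Theorem \ref{main} with $\zeta=\delta_x$. The following is \cite[Theorem 3.8]{BDR10} without the dissipativity assumption.

\begin{Theorem}\label{ck}
For every bounded Borel function $\varphi$, the function $P_{s,t}\varphi(x):=\int\varphi(y)p_{s,t}(x,dy)$ is Borel in $(t,x)\in[s,T]\times H_0$. If $0\le r<s<t\le T$, $x\in H_0$ and $p_{r,s}(x,H_0)=1$, then
$$
P_{r,t}\varphi(x)=\int_{H_0}P_{s,t}\varphi(y)\,p_{r,s}(x,dy).
$$
The condition $p_{r,s}(x,H_0)=1$ holds whenever $V(s,x)<\infty$ and $V(s,\cdot)=\infty$ outside $H_0$.
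\end{Theorem}
{\bf Proof}. By Theorem \ref{main}(iii), $P^\alpha_{s,t}\varphi\to P_{s,t}\varphi$ boundedly and pointwise on $H_0$. This gives measurability. The Ornstein--Uhlenbeck process is Markov and its Girsanov exponential factorizes at time $s$, so $P^\alpha_{r,t}=P^\alpha_{r,s}P^\alpha_{s,t}$. Writing $p^\alpha_{r,s}$ for the kernel of $P^\alpha_{r,s}$, we get
$$
\Bigl|P^\alpha_{r,t}\varphi(x)-\int_{H_0}P^\alpha_{s,t}\varphi(y)\,p_{r,s}(x,dy)\Bigr|\le\|\varphi\|_\infty\|p^\alpha_{r,s}(x,\cdot)-p_{r,s}(x,\cdot)\|_{TV}.
$$
Let $\alpha\to0$ and use Theorem \ref{main}(iii) and dominated convergence. The last assertion follows from \eqref{fatou}. $\Box$

\section{Applications}

Let $H=L^2(0,1)$, let $A$ be the Dirichlet Laplacian, and let $C$ be as in Hypothesis \ref{h1}(ii). Then $\lambda_k=\pi^2k^2$, and Hypothesis \ref{h1} holds for every $\delta\in(0,1/4)$. Let $g\colon(0,1)\times[0,T]\times\R\to\R$ be a Borel function with
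$$
|g(\xi,t,z)|\le c_1(t)(1+|z|^q),\qquad g(\xi,t,z)\,{\rm sign}\,z\le c_2(t)(1+|z|),
$$
where $q\in\N$, and $c_1\in L^2(0,T)$, $c_2\in L^1(0,T)$ are finite nonnegative Borel functions. This includes the nonlinearities of \cite[Section 4]{BDR10}, but no continuity is required. For $C=I$, equations with measurable reaction terms go back to Gy\"ongy and Pardoux \cite{GP93}.

Put $D(F):=[0,T]\times L^{2q}(0,1)$ and $F(t,x)(\xi):=g(\xi,t,x(\xi))$. Define $F_\alpha$ in the same way from $g_\alpha:=g/(1+\alpha|g|)$. Then Hypothesis \ref{h2} holds. We verify Hypothesis \ref{h3} for
$$
V(t,x):=(1+c_1(t))\bigl(1+\|x\|_{2q}^q\bigr),
$$
by an energy estimate of the kind used in \cite[Proposition 4.1]{BDR10}. Clearly $|F|\le V$. Distinguishing the cases $|y|>|w|$ and $|y|\le|w|$, we find
$$
g_\alpha(\xi,t,y+w)\,{\rm sign}\,y\le a(t)(1+|y|+|w|^q),\qquad a:=2^qc_1+2c_2\in L^1(0,T).
$$
Write the approximating solution started at $x\in L^{2q}(0,1)$ as $Y+w$, where $w$ is the stochastic convolution. Then $Y'=AY+F_\alpha(t,Y+w)$ is a heat equation with bounded source. Testing it with $Y^{2q-1}$ and applying Gronwall's lemma gives
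$$
\|Y(t)\|_{2q}\le e^{\|a\|_{L^1}}\Bigl(\|x\|_{2q}+\int_s^Ta(r)\bigl(1+\|w(r)\|_{2q^2}^q\bigr)dr\Bigr).
$$
Each $w(r)(\xi)$ is centered Gaussian with variance at most $\|C\|\sum_k\lambda_k^{-1}$. By Minkowski's inequality, the expectation of $\|Y(t)+w(t)\|_{2q}^{2q}$ is therefore at most ${\rm const}\,(1+\|x\|_{2q}^{2q})$, uniformly in $\alpha$, $s$ and $t$. This proves \eqref{lyap}.

Consequently Theorem \ref{main} applies to every $\zeta$ with $\int\|x\|_{2q}^{2q}\,\zeta(dx)<\infty$. By Theorem \ref{ck} the Chapman--Kolmogorov equations hold for all $x\in H_0=L^{2q}(0,1)$ and all $r<s<t$. If in addition $z\mapsto g(\xi,t,z)-\kappa z$ is nonincreasing for some constant $\kappa\ge0$, then Theorem \ref{uniq} gives uniqueness in the class \eqref{class}.

\end{document}
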